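# Joint string complexity of Markov sources: the sharp trie approximation and a central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_{n,m}$ be the number of distinct words common to two independent Markov strings of comparable lengths $n$ and $m$. Jacquet, Milioris and Szpankowski showed that its mean differs from the mean $C_{n,m}$ in the independent (trie) model by $O(n^\epsilon)$, for some $\epsilon\in[1/2,1)$. This error can exceed $C_{n,m}$ itself. We show that the difference is $O(1)$ for distinct sources and $O(\log n)$ for equal sources, and that both orders are exact. Whenever $C_{n,m}$ grows polynomially, we also determine the variance of $Z_{n,m}$ up to a factor $\log^2 n$ and prove a central limit theorem centred at $C_{n,m}$.

## 1. Introduction

### 1.1 Setting

Fix a finite alphabet $\mathcal A$. A *source* is a stationary, irreducible, aperiodic Markov chain on a subset of $\mathcal A$ with at least two letters. Zero transition probabilities are allowed.

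Let $X,Y$ be independent sources with transition matrices $P,Q$, extended by zeros to $\mathcal A\times\mathcal A$. Write $X_1^k=X_1\cdots X_k$ and $P(w)=\mathbb P(X_1^{|w|}=w)$, and define $Q(w)$ likewise. Sums over $w$ run over nonempty words.

Let $Z_{n,m}$ be the number of distinct nonempty words that are factors of both $X_1^n$ and $Y_1^m$. Put
$$J_{n,m}=\mathbb E Z_{n,m},\qquad C_{n,m}=\sum_w\big(1-(1-P(w))^n\big)\big(1-(1-Q(w))^m\big).$$
These are the *joint string complexity* and the *joint prefix complexity*.

Throughout, $n$ is large and $m/n$ stays in a fixed compact subset of $(0,\infty)$. Constants implied by $O,\lesssim,\asymp$ depend only on this set and on the sources. The same holds for $c>0$, which may change from line to line.

### 1.2 Previous results

The problem was introduced by Jacquet [6] and developed in [8] and [9, Ch. 10]. The reference result for Markov sources is due to Jacquet, Milioris and Szpankowski [7, Theorem 1]:
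$$J_{n,m}=C_{n,m}+O(n^\epsilon+m^\epsilon)\quad\text{for some }\epsilon\in[\tfrac12,1).\tag{1.1}$$
The comparison of suffix-tree and trie sizes in [10] has a polynomial error of the same kind.

The rest of [7] evaluates $C_{n,n}$. Let $\kappa$ be the minimum of $s+t$ over the pairs for which the matrix $(P(a,b)^sQ(a,b)^t)$ has spectral radius $1$. In the non-periodic saddle-point case, [7, Theorem 8(i)] gives
$$C_{n,n}\sim\gamma\, n^\kappa/\sqrt{\log n}\tag{1.2}$$
for a constant $\gamma>0$. As the authors note, the error in (1.1) can be as large as the main term. It always dominates when $\kappa<1/2$, and their natural-language examples have $\kappa=0.18$ and $\kappa=0.1$.

For words of one fixed length, the accuracy of the independent model was observed numerically in [12, 14]. Central limit theorems are known for tries [11], and the variance of the suffix-tree profile is studied in [4]. I know of no earlier variance estimate or limit law for $Z_{n,m}$.

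### 1.3 New results

For $u=u_1\cdots u_d$ put $P^\circ(u)=P(u_1,u_2)\cdots P(u_{d-1},u_d)P(u_d,u_1)$. A *period* of $w$ is an integer $1\le d<|w|$ with $w_{i+d}=w_i$ for all $i\le|w|-d$. Define
$$\rho_P(w)=\sum_{d\text{ a period of }w}P^\circ(w_1^d).$$
With $x=nP(w)$ and $y=mQ(w)$, set
$$D_{n,m}=\sum_w\Big[(1-e^{-x})(1-e^{-y})-\big(1-e^{-x/(1+\rho_P(w))}\big)\big(1-e^{-y/(1+\rho_Q(w))}\big)\Big].$$
Every term is nonnegative.

Let $G$ be the directed graph of transitions with $P(a,b)Q(a,b)>0$. Call $P$ *lattice* if the finite values of $\log P^\circ(u)$ generate a discrete group $\eta\mathbb Z$.

**Theorem 1.**

**(a)** If $P\ne Q$, then
$$J_{n,m}=C_{n,m}+O(1).$$
More precisely, $C_{n,m}-J_{n,m}=D_{n,m}+O(n^{-\delta})$ for some $\delta>0$, and $D_{n,m}\lesssim1$. If $G$ has a cycle, then $C_{n,m}-J_{n,m}\asymp1$.

**(b)** If $P=Q$, with entropy rate $h$, then $J_{n,m}=C_{n,m}+O(\log n)$ and
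$$C_{n,n}-J_{n,n}=\big(\Phi(\log n)+o(1)\big)\log n .$$
For a non-lattice source, $\Phi\equiv 2\log 2/h^2$. For a lattice source, $\Phi$ is continuous, positive and $\eta$-periodic, with mean $2\log2/h^2$.

If $G$ has no cycle, only finitely many words can be common to the two strings. Outside that trivial case, Theorem 1 gives the exact order of the error in (1.1) for every pair of sources. In particular, the error is not $o(1)$.

Call a letter *branching* if two different closed walks of $G$ of equal length start at it. Call the pair $(P,Q)$ *rich* if it has a branching letter. This holds, for example, if $P=Q$ or if one of the matrices is positive. By Lemma 6 below, the pair is rich exactly when $C_{n,m}$ grows at least like a positive power of $n$.

Let $d_W$ denote Wasserstein distance and $\mathcal N$ a standard normal variable.

**Theorem 2.** Let $(P,Q)$ be rich and put $\sigma^2=\operatorname{Var}Z_{n,m}$. Then
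$$C_{n,m}\lesssim\sigma^2\lesssim C_{n,m}\log^2n,\qquad 
d_W\Big(\frac{Z_{n,m}-C_{n,m}}{\sigma},\,\mathcal N\Big)\lesssim\frac{\log^4n}{\sqrt{C_{n,m}}}\longrightarrow0 .$$

Since $Z_{n,m}$ is an integer, this distance is at least $c/\sigma$. The rate is therefore optimal up to logarithms. I do not determine the exact order of the variance.

**Corollary 3.** For every rich pair, $J_{n,n}\sim C_{n,n}$, and $Z_{n,n}/C_{n,n}\to1$ almost surely. In particular, whenever (1.2) holds with $\kappa>0$, it also holds for $J_{n,n}$ and, almost surely, for $Z_{n,n}$.

The main idea for Theorem 1 is to sum the self-overlap corrections over periodic orbits, rather than bounding them word by word. The proofs use no result of [7].

## 2. Preliminaries

Let $\pi$ be the stationary law of $X$, and choose $\ell_0$ with $P^{\ell_0}$ positive on the state space. All entries of $P^{\ell_0}$ are then less than $1$. Hence there is $\theta<1$ such that:

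- every product of $k$ consecutive transition probabilities is $O(\theta^k)$;
- $|P^k(a,b)-\pi_b|\lesssim\theta^k$ for all states $a,b$.

We choose $\theta$ to work for both sources. It follows that $|w|P(w)$ and $\rho_P(w)$ are bounded.

Put $\psi(x)=\min(x,1/x)$, with $\psi(0)=0$. For an infinite sequence $z$, let $k_0(z)$ be the last $k\ge0$ with $nP(z_1^k)\ge1$, where the empty word has probability $1$. Geometric decay gives, uniformly in $z$,
$$\psi(nP(z_1^k))\lesssim\theta^{|k-k_0(z)|},\qquad 
\sum_{k>d}\psi(nP(z_1^k))\lesssim\min(1,n\theta^d).\tag{2.1}$$
Taking $z=X$ and expectations, and summing over $d\ge0$ for the second bound, we get
$$\sum_wP(w)\psi(nP(w))\lesssim1,\qquad \sum_w|w|P(w)\psi(nP(w))\lesssim\log n.\tag{2.2}$$

Let $u^{[k]}$ be the prefix of length $k$ of $uuu\cdots$. A word with period $d$ is determined by its length and its first $d$ letters. So for every $F\ge0$,
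$$\sum_w\rho_P(w)F(w)=\sum_{d\ge1}\sum_{|u|=d}P^\circ(u)\sum_{k>d}F(u^{[k]}).\tag{2.3}$$
We also have
$$\sum_{|u|=d}P^\circ(u)=\operatorname{tr}P^d\le|\mathcal A|,\qquad P^\circ(u)\lesssim P(u).\tag{2.4}$$

If $P\ne Q$, then for some $\delta\in(0,1)$, after increasing $\theta<1$,
$$\sum_{|w|=k}\big(P(w)Q(w)\big)^{(1-\delta)/2}\lesssim\theta^k.\tag{2.5}$$
To see this, note that the matrix $\big(\sqrt{P(a,b)Q(a,b)}\big)$ is substochastic, and a row sums to $1$ only if the corresponding rows of $P$ and $Q$ agree. Suppose its spectral radius were $1$. The letters at which a nonnegative right Perron vector is maximal would then form a closed set on which the rows agree. Irreducibility would force $P=Q$. So the spectral radius is less than $1$, and this persists when the exponent $1/2$ is decreased slightly.

Finally, put
$$M=\sum_w\min(1,nP(w))\min(1,mQ(w))\asymp C_{n,m}.$$
By (2.5), $M\lesssim n^{1-\delta}$ if $P\ne Q$. By (2.2), $M\lesssim n$ if $P=Q$.

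## 3. The occurrence probability of one word

Exponential approximations corrected for self-overlap are classical; see Guibas and Odlyzko [5] and Abadi [1]. We prove the uniform version that we need.

**Lemma 4.** Let $k=|w|$, $p=P(w)$, $\rho=\rho_P(w)$ and $x=np$. Let $a_w$ be the probability that $w$ occurs in $X_1^n$. Uniformly in $w$ and $\ell\ge1$,
$$\mathbb P(w\text{ occurs in }X_1^{\ell+k-1})\gtrsim\min(1,\ell p),\tag{3.1}$$
$$1-a_w=e^{-x/(1+\rho)}+O(kp\,e^{-cx}).\tag{3.2}$$
If $k\le n$, then also
$$1-a_w=e^{-x}\big(1+\rho x+kp(1-x)\big)+O\big((p+\rho^2+k^2p^2)e^{-cx}\big).\tag{3.3}$$

*Proof.* We may assume $p>0$. Let $E_t$ be the event that $w$ starts at position $t$, and put $r_j=\mathbb P(E_{1+j}\mid E_1)-p$.

For $1\le j<k$, the number $r_j+p$ equals $P^\circ(w_1^j)$ if $j$ is a period and is zero otherwise. For $j\ge k$ it equals $pP^{j-k+1}(w_k,w_1)/\pi_{w_1}$, so $|r_j|\lesssim p\theta^{j-k}$. Since $kp\lesssim1$, for small $c$ we have
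$$\sum_{j\ge1}|r_j|\lesssim1,\qquad \sum_{j\ge1}r_j=\rho-kp+O(p),\qquad 
\sum_{j\ge1}j|r_j|e^{cpj}\lesssim k(\rho+kp).\tag{3.4}$$

*Step 1: tail bounds.* The number of events among $E_1,\dots,E_\ell$ that occur has mean $\ell p$ and second moment $O(\ell p(1+\ell p))$. Cauchy–Schwarz gives (3.1).

Let $\tau$ be the first $t\ge1$ for which $E_t$ occurs. For all integers $t$, put $q_t=\mathbb P(\tau>t)$ and $f_t=\mathbb P(\tau=t)$.

Cut $X$ into stretches of length $\ell_0+\lceil1/p\rceil+k\lesssim1/p$. Given the past, the law of the chain after $\ell_0$ steps dominates $c\pi$. By (3.1), each stretch therefore contains $w$ with conditional probability at least $c$. Also, stationarity shows that $f_t$ is nonincreasing for $t\ge1$, with $f_1=p$. Hence, for $t\ge1$,
$$q_t\lesssim e^{-cpt},\qquad f_t\le\min\big(p,\,2q_{\lfloor t/2\rfloor}/t\big)\lesssim pe^{-cpt}.$$
In particular, for $s\geq0$ and $j\geq1$,
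$$0\le q_{s-j}-q_s\lesssim jp\,e^{-cp(s-j)}.\tag{3.5}$$

*Step 2: a renewal equation.* Decompose $E_t$ according to the value of $\tau$. The Markov property gives $p=f_t+\sum_{j\ge1}f_{t-j}(r_j+p)$, that is,
$$pq_{t-1}=f_t+\sum_{j\ge1}r_jf_{t-j}.$$
Summing over $t>s\ge0$ yields
$$T_s:=p\sum_{t\ge s}q_t=q_s+\sum_{j\ge1}r_jq_{s-j}.$$
Put
$$\lambda=\frac{1+kp}{1+\rho}\asymp1,\qquad \varepsilon=p+kp(\rho+kp).$$
By (3.4), $1+\sum_jr_j=1/\lambda+O(\varepsilon)$. Replacing each $q_{s-j}$ by $q_s$ and using (3.4) and (3.5), we obtain
$$q_s=\lambda T_s+O(\varepsilon e^{-cps}).\tag{3.6}$$

*Step 3: solving the equation.* Since $T_s\lesssim e^{-cps}$ and $p\le\varepsilon$,
$$T_{s+1}=T_s-pq_s=e^{-\lambda p}T_s+O(p\varepsilon e^{-cps}).$$
Iterating, with $c\le\lambda$, gives $T_s=e^{-\lambda ps}T_0+O(\varepsilon ps\,e^{-cps})$. By (3.6), $\lambda T_0=1+O(\varepsilon)$. Therefore
$$q_s=e^{-\lambda ps}+O(\varepsilon e^{-cps}).$$

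Now $1-a_w=q_s$ for $s=\max(n-k+1,0)$. For this $s$ we have $ps=x+O(kp)$, so
$$\lambda ps=\frac{x}{1+\rho}+O\big(kp(1+x)\big).$$
As $\varepsilon\lesssim kp\lesssim1$, this gives (3.2). If $k\le n$, then $ps=x-kp+p$, and
$$\lambda ps=x-\rho x-kp(1-x)+O\big((1+x)(p+\rho^2+k^2p^2)\big).$$
Since $\lambda ps\ge cx-O(1)$, Taylor's formula gives (3.3). ∎

We also use the elementary estimate
$$(1-p)^n=e^{-x}+O(pe^{-cx}).\tag{3.7}$$

## 4. Proof of Theorem 1

Keep the notation $x=nP(w)$ and $y=mQ(w)$.

### 4.1 The order of the error

By independence, $J_{n,m}=\sum_wa_wb_w$, where $b_w$ is the probability that $w$ occurs in $Y_1^m$. The number $b_w$ and its approximations in (3.2) and (3.7) are all at most $\min(1,y)$, and likewise for $a_w$. Thus
$$C_{n,m}-J_{n,m}=D_{n,m}+O(\mathcal E_P+\mathcal E_Q),\qquad 
\mathcal E_P=\sum_w|w|P(w)e^{-cx}\min(1,y),$$
with $\mathcal E_Q$ defined symmetrically. Since $e^{-x/(1+\rho)}-e^{-x}\le\rho xe^{-x/(1+\rho)}$, we also have
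$$D_{n,m}\le\mathcal D_P+\mathcal D_Q,\qquad \mathcal D_P=\sum_w\rho_P(w)\,xe^{-cx}\min(1,y).$$

**Equal sources.** Here $y\asymp x$, so (2.2) gives $\mathcal E_P\lesssim\log n$. By (2.3), (2.1) and (2.4),
$$\mathcal D_P\lesssim\sum_{d\ge1}\min(1,n\theta^d)\lesssim\log n.$$
This proves the first claim of (b).

**Distinct sources.** By (2.5),
$$\mathcal E_P\lesssim\frac1n\sum_w|w|\,(xy)^{(1-\delta)/2}\lesssim n^{-\delta}.$$
To bound $\mathcal D_P$, note that when $P(w)>0$,
$$xe^{-cx}\min(1,y)\lesssim\psi(x)\min\big(1,Q(w)/P(w)\big).$$
Fix $u$ of length $d$ with $P^\circ(u)>0$, and put
$$\gamma(u)=\frac{Q^\circ(u)}{P^\circ(u)},\qquad \Lambda(u)=1+\sum_{i=1}^d\frac{Q(u_1^i)}{P(u_1^i)}.$$
For $k>d$, write $k=rd+i$ with $r\ge1$ and $1\le i\le d$. Then
$$\frac{Q(u^{[k]})}{P(u^{[k]})}=\gamma(u)^r\,\frac{Q(u_1^i)}{P(u_1^i)}.$$
If $\gamma(u)\le1$, this ratio is at most $\gamma(u)\Lambda(u)$. Hence
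$$\min\Big(1,\frac{Q(u^{[k]})}{P(u^{[k]})}\Big)\le\gamma(u)^{1/4}\Lambda(u)^{1/2},$$
and this inequality is trivial if $\gamma(u)>1$. By (2.3), (2.1) and Cauchy–Schwarz,
$$\mathcal D_P\lesssim\sum_{d\ge1}\Big(\sum_{|u|=d}\sqrt{P^\circ(u)Q^\circ(u)}\Big)^{1/2}\Big(\sum_{|u|=d}P^\circ(u)\Lambda(u)\Big)^{1/2}.$$
The first inner sum is $O(\theta^d)$ by (2.4) and (2.5). The second is $O(d)$, because $P^\circ(u)\lesssim P(u)$ and each likelihood ratio in $\Lambda$ has $P$-expectation at most $1$. So $\mathcal D_P\lesssim1$. By symmetry, $D_{n,m}\lesssim1$.

**The lower bound in (a).** Let $u$ be a cycle of $G$. Take $w=u^{[k]}$, with $k$ the least index such that $\min(x,y)\le1$. For large $n$ we have $k>|u|$, so $\rho_P(w)\ge P^\circ(u)$ and $\rho_Q(w)\ge Q^\circ(u)$. Minimality of $k$ gives $\min(x,y)\ge c$.

If, say, $x\le y$, then the term of $w$ in $D_{n,m}$ is at least
$$\big(e^{-x/(1+P^\circ(u))}-e^{-x}\big)(1-e^{-y})\ge c.$$
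All other terms are nonnegative. This proves (a).

### 4.2 Two renewal sums

For the rest of this section, $P=Q$, $m=n$ and $\rho=\rho_P$.

For a walk $v$ in $G$, let $P^*(v)$ be the product of its transition probabilities. Define the measure
$$\mathcal U_{ab}=\sum_{v:\,a\to b}P^*(v)\,\delta_{-\log P^*(v)},$$
including the walk with no steps when $a=b$. Start the chain at $a$ and record the accumulated value of $-\log P^*$ at each visit to $b$. This is a delayed renewal process with renewal measure $\mathcal U_{ab}$. Its increments have mean $h/\pi_b$.

By irreducibility, the increments generate the same group as the numbers $\log P^\circ(u)$. In the lattice case, closing walks up into cycles shows that $\mathcal U_{ab}$ is supported on a coset $\zeta_{ab}+\eta\mathbb Z$, with $\zeta_{ba}\equiv-\zeta_{ab}\pmod\eta$. Let $\nu_{ab}$ be $\eta$ times counting measure on this coset. In the non-lattice case, let $\nu_{ab}$ be Lebesgue measure on $\mathbb R$.

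We use Blackwell's renewal theorem [3, Ch. XI] in the following form. The measure $\mathcal U_{ab}$ gives uniformly bounded mass to unit intervals, and for every bounded interval $I$,
$$\mathcal U_{ab}(s+I)-\frac{\pi_b}{h}\,\nu_{ab}(s+I)\to0\qquad(s\to\infty).\tag{4.1}$$

**Lemma 5.** Let $g\in C^1(0,\infty)$ satisfy $|g(x)|+|xg'(x)|\lesssim\psi(x)$, and set $g(0)=0$. Put
$$\Phi_g(t)=\frac1{h^2}\sum_{a,b}\pi_a\pi_b\int g(\pi_ae^{t-s})\,\nu_{ab}(ds).$$
Then both $\sum_w|w|P(w)g(nP(w))$ and $\sum_w\rho(w)g(nP(w))$ equal $(\Phi_g(\log n)+o(1))\log n$.

*Proof. The first sum.* By (4.1) and approximation by step functions (the key renewal theorem),
$$\sum_wP(w)g(nP(w))=\sum_{a,b}\pi_a\int g(n\pi_ae^{-s})\,\mathcal U_{ab}(ds)=h\,\Phi_g(\log n)+o(1).$$
By (2.1),
$$\sum_w\Big||w|-\frac{\log n}h\Big|\,P(w)\psi(nP(w))\lesssim1+\mathbb E\Big|k_0(X)-\frac{\log n}h\Big|.$$
The right side is $o(\log n)$, since $k_0(X)/\log n$ is bounded and tends to $1/h$ almost surely by the ergodic theorem. This proves the first claim.

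*The second sum.* Given a word $w$ with $P(w)>0$ and a period $d$, write $|w|-1=rd+i$ with $r\ge1$ and $0\le i<d$. The first $i$ steps of $w$ form a walk $v:a\to b$. The next $d-i\ge1$ steps form a walk $v':b\to a$. The map $(w,d)\mapsto(r,v,v')$ is a bijection, and
$$P^\circ(w_1^d)=P^*(v)P^*(v'),\qquad P(w)=\pi_aP^*(v)^{r+1}P^*(v')^r.$$
So, up to an error $O(1)$ from allowing $v'$ to have no steps, the pairs with a fixed value of $r$ contribute
$$\sum_{a,b}\iint_{s,t\ge0}g\big(n\pi_ae^{-(r+1)s-rt}\big)\,\mathcal U_{ab}(ds)\,\mathcal U_{ba}(dt).\tag{4.2}$$

We may replace $\mathcal U_{ab}\otimes\mathcal U_{ba}$ by $h^{-2}\pi_a\pi_b\,\nu_{ab}\otimes\nu_{ba}$ at a cost $o(\log n)$. Indeed, for either measure the absolute integral is $O(\log n)$, and a strip of fixed width along either axis contributes $O(1)$. Far from both axes, (4.1) shows that the two measures have ratio close to $1$ on each atom in the lattice case. In the non-lattice case, the same holds on each square of a grid of fixed mesh $\epsilon$. The variation of the integrand within the squares costs $O(\epsilon\log n)$, and $\epsilon$ is arbitrary.

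The image of $\nu_{ab}\otimes\nu_{ba}$, restricted to the positive quadrant, under $z=(r+1)s+rt$ is
$$\Big(\frac{\max(z,0)}{r(r+1)}+O(1)\Big)\,\nu_{ab}(dz).$$
For Lebesgue measure this is a change of variables. In the lattice case it holds because $r$ and $r+1$ are coprime: for each $z\in\zeta_{ab}+\eta\mathbb Z$, the admissible values of $s\in[0,z/(r+1)]$ form a progression of step $r\eta$. Hence (4.2) equals
$$\frac{\Phi_g(\log n)+o(1)}{r(r+1)}\,\log n.$$

Pairs with $r\ge R$ have $|w|>Rd$. By (2.1) and (2.4), their total absolute contribution is
$$\lesssim\sum_{d\ge1}\min(1,n\theta^{Rd})\lesssim1+\frac{\log n}R.$$
Let $n\to\infty$ and then $R\to\infty$. Since $\sum_{r\ge1}1/(r(r+1))=1$, the claim follows. ∎

### 4.3 The constant in (b)

Use the notation of Lemma 4 and put $c_w=1-(1-p)^n$. By (3.2) and (3.7), $|c_w-a_w|\lesssim(\rho x+kp)e^{-cx}$. Insert this bound, (3.3) and (3.7) into the identity
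$$c_w^2-a_w^2=2c_w(c_w-a_w)-(c_w-a_w)^2.$$
For $k\le n$ we obtain
$$c_w^2-a_w^2=\rho\,g_1(x)+kp\,g_2(x)+O\big((p+\rho^2)\psi(x)+k^2p^2\big),\tag{4.3}$$
where
$$g_1(x)=2xe^{-x}(1-e^{-x}),\qquad g_2(x)=2(1-x)e^{-x}(1-e^{-x}).$$
For $k>n$ we have $a_w=0$ and $x\le kp$. Then $c_w^2$, $\rho g_1(x)$ and $kpg_2(x)$ are all $O(k^2p^2)$, so (4.3) still holds.

The errors in (4.3) have bounded sum. First, $\sum_wk^2p^2\lesssim\sum_kk^2\theta^k$, and (2.2) handles $p\psi(x)$. Next, ordering pairs of periods gives
$$\rho(w)^2\lesssim\sum_{d\text{ a period of }w}\theta^dP^\circ(w_1^d).$$
Rearranging as in (2.3) then gives $\sum_w\rho^2\psi(x)\lesssim\sum_d\theta^d$.

Summing (4.3) and applying Lemma 5 proves the expansion in (b), with $\Phi=\Phi_g$ for
$$g(x)=g_1(x)+g_2(x)=2(e^{-x}-e^{-2x})>0.$$
Since $\int_0^\infty g(x)\,dx/x=2\log2$, the function $\Phi$ has the stated properties. ∎

## 5. Proof of Theorem 2

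### 5.1 Rare words carry a positive fraction of the mean

Put $t_0=1/(4\max(n,m))$. Split the words into four classes $\mathcal W_{00},\mathcal W_{01},\mathcal W_{10},\mathcal W_{11}$. The first index is $1$ exactly when $P(w)>t_0$, and the second is $1$ exactly when $Q(w)>t_0$. Let $M_{00},\dots,M_{11}$ be the corresponding parts of $M$.

**Lemma 6.** If the pair is rich, then $M_{00}+M_{01}+M_{10}\gtrsim M\gtrsim n^c$. Otherwise $M\lesssim(\log n)^{|\mathcal A|+1}$.

*Proof.* Consider a walk of length $k$ in $G$ that avoids branching letters. Cut it after the last visit to its first letter, and repeat with the remainder. This gives at most $|\mathcal A|$ closed walks, each determined by its starting letter and its length. So there are $O(k^{|\mathcal A|})$ such walks. If the pair is not rich, it follows that
$$M\lesssim\sum_kk^{|\mathcal A|}\min(1,n\theta^k)\lesssim(\log n)^{|\mathcal A|+1}.$$

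Suppose the pair is rich. At each branching letter, fix two different closed walks of equal length. Concatenating $\lfloor c\log n\rfloor$ such walks at one letter shows that $M_{11}\asymp|\mathcal W_{11}|\gtrsim n^c$.

Words in $\mathcal W_{11}$ have length $O(\log n)$. So at least three quarters of them contain a branching letter. In each such word, insert either of the two fixed walks at the first branching letter.

The original word and the choice can be recovered from the result. We therefore obtain at least $\frac32|\mathcal W_{11}|$ distinct words, each with $P(w),Q(w)\ge ct_0$. At least $\frac12|\mathcal W_{11}|$ of them lie outside $\mathcal W_{11}$, and each contributes at least $c$ to $M$. Thus $M_{00}+M_{01}+M_{10}\gtrsim M_{11}$. ∎

From now on the pair is rich.

### 5.2 Reduction to independent blocks

We use coupling from the past (Propp and Wilson [13]). Let $\phi_t$, $t\in\mathbb Z$, be i.i.d. random maps of the state space of $X$, whose values $\phi_t(a)$ are independent with laws $P(a,\cdot)$.

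Any two trajectories merge within $\ell_0$ steps with positive probability. So $|\mathcal A|\ell_0$ consecutive maps compose to a constant map with positive probability, and $L$ consecutive maps fail to do so with probability $O(e^{-cL})$. Fix a state $a_0$. We may realize the stationary chain, and define an approximation to it, by
$$X_t=\lim_{j\to\infty}\phi_t\circ\dots\circ\phi_{t-j}(a_0),\qquad 
\tilde X_t=\phi_t\circ\dots\circ\phi_{t-L+1}(a_0).$$
Construct $Y$ and $\tilde Y$ in the same way, independently.

Take $L=\lceil K\log n\rceil$, with the constant $K$ so large that:

- $(\tilde X_1^n,\tilde Y_1^m)=(X_1^n,Y_1^m)$ with probability at least $1-n^{-20}$;
- $nm\sum_{|w|>L}P(w)Q(w)\le n^{-20}$;
- all words longer than $L$ lie in $\mathcal W_{00}$.

Let $I$ and $I'$ be the sets of nonempty factors of length at most $L$ of $\tilde X_1^n$ and $\tilde Y_1^m$. Put $W=|I\cap I'|$. Both $W$ and $Z_{n,m}$ are at most $n^2$, and they differ with probability at most $2n^{-20}$. Hence
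$$\|W-Z_{n,m}\|_2\lesssim n^{-8}.\tag{5.1}$$
Put $\tilde a_w=\mathbb P(w\in I)$ and $\tilde b_w=\mathbb P(w\in I')$. By Theorem 1 and Lemma 6,
$$\mu:=\mathbb EW=\sum_w\tilde a_w\tilde b_w=C_{n,m}+O(\log n)\asymp M.\tag{5.2}$$

Let $N=\lceil n/(3L)\rceil$, and form the independent *blocks*
$$U_i=\big(\phi_t:\ 3L(i-1)<t\le3Li\big),\qquad0\le i\le N.$$
For $1\le l\le N$, the *cell* $S_l$ is the set of words in $I$ that have an occurrence in $\tilde X_1^n$ ending in $(3L(l-1),3Ll]$. Put $S_0=S_{N+1}=\emptyset$.

Then $I=\bigcup_lS_l$ and $|S_l|\le B:=3L^2$. The cell $S_l$ depends only on $U_{l-1}$ and $U_l$. The probability $\mathbb P(w\in S_l)$ has a common value $s_w$ for $2\le l\le N-1$, and is at most $s_w$ for the other cells.

Primes denote the corresponding objects for $Y$; note that $N'\asymp N$. Thus $W=f(\xi)$, where $\xi$ lists all the blocks $U_i$ and $U_j'$. Changing one block changes $f$ by at most $2B$.

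### 5.3 First and second differences

Let $\xi^*$ be an independent copy of $\xi$. For a set $A$ of indices, let $\xi^A$ be obtained from $\xi$ by taking the coordinates in $A$ from $\xi^*$. Put
$$\Delta_if=f(\xi)-f(\xi^{\{i\}}),\qquad 
\Delta_{ij}f=f(\xi)-f(\xi^{\{i\}})-f(\xi^{\{j\}})+f(\xi^{\{i,j\}}),$$
$$R_i(f)=|\Delta_if|+\sum_{j\ne i}|\Delta_{ij}f|.$$

Let $\hat S_l$ be the union of the four versions of $S_l$ obtained by taking each of its two blocks from $\xi$ or from $\xi^*$. Define
$$H_w=\#\{l:w\in S_l\},\qquad\hat H_w=\#\{l:w\in\hat S_l\}.$$

**Lemma 7.** Uniformly in $l$ and $w$,
$$\mathbb E\big[\mathbf 1\{w\in\hat S_l,\ H_w\le4\}\,\hat H_w^2\big]\lesssim\tilde a_w/N.\tag{5.3}$$
Moreover,
$$\sum_i\mathbb ER_i(f)\lesssim\mu,\qquad\sum_i\mathbb ER_i(f)^2\lesssim B\mu.\tag{5.4}$$

*Proof.* The left side of (5.3) equals
$$\sum_{l_1,l_2}\mathbb P\big(w\in\hat S_l\cap\hat S_{l_1}\cap\hat S_{l_2},\ H_w\le4\big).$$
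For each term, choose at least $N/3$ indices in $[2,N-1]$ at distance at least $2$ from each other and from $l,l_1,l_2$. Their cells are independent of each other and of $(\hat S_l,\hat S_{l_1},\hat S_{l_2})$. The probability that at most four of them contain $w$ is at most $16(1-s_w/2)^{N/3}$.

Next, take a maximal subset of $\{l,l_1,l_2\}$ that contains $l$ and has pairwise distances at least $2$. If it has $r$ elements, then $\mathbb P(w\in\hat S_l\cap\hat S_{l_1}\cap\hat S_{l_2})\le(4s_w)^r$. There are $O(N^{r-1})$ such pairs $(l_1,l_2)$. So the whole sum is
$$\lesssim s_w(1+Ns_w)^2e^{-Ns_w/6}\lesssim\min(1,Ns_w)/N.$$
Since $\tilde a_w\ge1-(1-s_w)^{N/3}\gtrsim\min(1,Ns_w)$, this proves (5.3). Summing it over $l$ also gives
$$\mathbb E\big[\mathbf 1\{H_w\le4\}\hat H_w^2\big]\lesssim\tilde a_w.\tag{5.5}$$

Write $f=\sum_w\chi_w$ with $\chi_w=\mathbf 1\{w\in I\}\mathbf 1\{w\in I'\}$. Let $i$ index a block of $X$. Replacing two blocks affects at most four cells. Hence $R_i(\chi_w)=0$ unless $w\in\hat S_i\cup\hat S_{i+1}$ and $H_w\le4$. The individual terms of $R_i(\chi_w)$ are further restricted as follows.

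- $\Delta_i\chi_w\ne0$ requires $w\in I'$.
- If $j$ indexes a block of $X$, then $\Delta_{ij}\chi_w\ne0$ requires $w\in I'$ and $w\in\hat S_j\cup\hat S_{j+1}$.
- If $j$ indexes a block of $Y$, then $\Delta_{ij}\chi_w\ne0$ requires $H_w'\le4$ and $w\in\hat S_j'\cup\hat S_{j+1}'$.

Consequently,
$$R_i(\chi_w)\lesssim\mathbf 1\{w\in\hat S_i\cup\hat S_{i+1},\,H_w\le4\}\;\hat H_w\,\Big(\mathbf 1\{w\in I'\}+\mathbf 1\{H_w'\le4\}\hat H_w'\Big).$$
The two strings are independent. So (5.3) for $X$ and (5.5) for $Y$ give $\mathbb ER_i(\chi_w)^2\lesssim\tilde a_w\tilde b_w/N$. The same holds for blocks of $Y$, and therefore
$$\sum_{i,w}\mathbb ER_i(\chi_w)^2\lesssim\mu.$$

Finally, $R_i(f)\le\sum_wR_i(\chi_w)$. The summands are nonnegative integers, which gives the first bound in (5.4). At most $8B$ of them are nonzero, so Cauchy–Schwarz gives the second. ∎

The Efron–Stein inequality [15] states that $\operatorname{Var}F\le\frac12\sum_i\mathbb E(\Delta_iF)^2$ for a square-integrable function $F$ of independent variables. With (5.4), it gives
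$$\operatorname{Var}W\lesssim\mu\log^2n.\tag{5.6}$$

### 5.4 The lower bound on the variance

For $1\le i<N$ and $1\le j<N'$, put
$$\alpha_w^i=\mathbb P(w\in I\mid U_i)-\tilde a_w,\qquad\beta_w^j=\mathbb P(w\in I'\mid U_j')-\tilde b_w.$$
The variables
$$W_i=\sum_w\alpha_w^i\tilde b_w,\qquad W_j'=\sum_w\tilde a_w\beta_w^j,\qquad W_{ij}=\sum_w\alpha_w^i\beta_w^j$$
are components of the Hoeffding decomposition of $W$. Explicitly, $W_i=\mathbb E[W\mid U_i]-\mu$ and $W_{ij}=\mathbb E[W\mid U_i,U_j']-W_i-W_j'-\mu$. By orthogonality,
$$\operatorname{Var}W\ge\sum_i\mathbb EW_i^2+\sum_j\mathbb EW_j'^2+\sum_{i,j}\mathbb EW_{ij}^2.\tag{5.7}$$

Let $I_{(i)}$ be the union of the cells other than $S_i$ and $S_{i+1}$. It is independent of $U_i$, so
$$\alpha_w^i=\mathbb P(w\in I\setminus I_{(i)}\mid U_i)-\mathbb P(w\in I\setminus I_{(i)}).$$
We have $|I\setminus I_{(i)}|\le2B$. Also, $w\in I\setminus I_{(i)}$ implies $w\in S_i\cup S_{i+1}$ and $H_w\le2$. Using (5.3), we get
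$$\sum_w|\alpha_w^i|\le4B,\qquad\alpha_w^i\ge-O(\tilde a_w/N).\tag{5.8}$$
The analogous bounds hold for $\beta_w^j$.

Let $S_i^0\subset S_i$ be the set of nonempty factors of length at most $L$ of the part of $\tilde X$ in positions $(3Li-2L,\,3Li]$. It is determined by $U_i$ alone. If $w\in S_i^0$ and $P(w)\le t_0$, then
$$\alpha_w^i=1-\tilde a_w\ge1-nt_0-n^{-20}\ge\tfrac12.\tag{5.9}$$
Define
$$K_i=|S_i^0\cap\mathcal W_{01}|,\qquad K_{ij}=|S_i^0\cap S_j'^{\,0}\cap\mathcal W_{00}|.$$
By (3.1), a word with $|w|\le L$ and $P(w)\le t_0$ occurs in $2L$ given consecutive letters of $X$ with probability at least $cLP(w)$. Our choice of $L$ therefore gives
$$\mathbb EK_i\ge\frac{cM_{01}}N-n^{-19},\qquad\mathbb EK_{ij}\ge\frac{cM_{00}}{N^2}-n^{-19}.\tag{5.10}$$

*Second-order components.* By (5.8), $\alpha_w^i\beta_w^j\ge-O(1/N)\,(|\alpha_w^i|+|\beta_w^j|)$. Together with (5.9), this gives the deterministic bound
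$$W_{ij}\ge K_{ij}/4-O(B/N).$$
Since $K_{ij}$ is a nonnegative integer and $B/N\to0$, we have $W_{ij}^2\gtrsim K_{ij}$.

*First-order components.* For $w\in\mathcal W_{01}$, (3.1) gives $\tilde b_w\ge c$. So (5.8) and (5.9) give
$$W_i\ge cK_i-O(\mu/N).$$
If $P\ne Q$, then $\mu/N\lesssim n^{-\delta}\log n\to0$, and hence $W_i^2\gtrsim K_i$. If $P=Q$, the same inequality holds because $\mathcal W_{01}$ is empty. The components $W_j'$ and the class $\mathcal W_{10}$ are treated symmetrically.

By (5.7), (5.10) and Lemma 6,
$$\operatorname{Var}W\ge c\,(M_{00}+M_{01}+M_{10})-o(1)\gtrsim\mu.\tag{5.11}$$
Together with (5.1), (5.2) and (5.6), this proves the variance bounds in Theorem 2.

### 5.5 Normal approximation

Let $N_0$ be the total number of blocks and put $\sigma_W^2=\operatorname{Var}W$. For proper subsets $A$ of the index set, define
$$T_A=\sum_{j\notin A}\big(f(\xi)-f(\xi^{\{j\}})\big)\big(f(\xi^A)-f(\xi^{A\cup\{j\}})\big),\qquad 
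T=\frac12\sum_A\frac{T_A}{\binom{N_0}{|A|}(N_0-|A|)}.$$
Chatterjee's theorem [2, Theorem 2.2] applies to any square-integrable function of independent variables. It states that
$$d_W\Big(\frac{W-\mu}{\sigma_W},\,\mathcal N\Big)\le\frac{\sqrt{\operatorname{Var}\mathbb E[T\mid W]}}{\sigma_W^2}+\frac1{2\sigma_W^3}\sum_j\mathbb E|\Delta_jf|^3.\tag{5.12}$$

We bound $\operatorname{Var}T_A$ by applying Efron–Stein to the $2N_0$ variables $(\xi,\xi^*)$. Resample one of $\xi_i$ and $\xi_i^*$, and recall that every factor in $T_A$ is at most $2B$ in absolute value.

The term $j=i$, if present, has $L^2$ norm at most $2B\|\Delta_if\|_2$ both before and after resampling. Now consider the terms $j\ne i$. Either their first factors are all unchanged, or the vector of their changes has the law of $(\Delta_{ij}f)_{j\notin A\cup\{i\}}$. The same is true of their second factors, because $\xi^A$ has the law of $\xi$ and is independent of $(\xi_j^*)_{j\notin A}$.

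So the change in $T_A$ has $L^2$ norm at most $8B\|R_i(f)\|_2$. By (5.4), $\operatorname{Var}T_A\lesssim B^3\mu$, uniformly in $A$. The weights in $T$ sum to $\frac12\sum_{r\le N_0}1/r\lesssim\log n$. Hence
$$\sqrt{\operatorname{Var}\mathbb E[T\mid W]}\le\sqrt{\operatorname{Var}T}\lesssim B^{3/2}\sqrt\mu\,\log n.$$
Also $\sum_j\mathbb E|\Delta_jf|^3\lesssim B^2\mu$, by (5.4). Since $B\asymp\log^2n$ and $\sigma_W^2\gtrsim\mu$, the right side of (5.12) is $O(\log^4n/\sqrt\mu)$.

Finally, by (5.1) and (5.2), the variables $(W-\mu)/\sigma_W$ and $(Z_{n,m}-C_{n,m})/\sigma$ differ by $O(\log n/\sqrt\mu)$ in $L^1$. This proves Theorem 2. ∎

### 5.6 Proof of Corollary 3

Theorem 1 and Lemma 6 give $J_{n,n}\sim C_{n,n}$. Together with Theorem 2, they also give
$$\mathbb E\big(Z_{n,n}/C_{n,n}-1\big)^2\lesssim n^{-c}.$$
By Borel–Cantelli, $Z_{n,n}/C_{n,n}\to1$ almost surely along $n_j=j^r$, for a large fixed integer $r$.

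Both $Z_{n,n}$ and $C_{n,n}$ are nondecreasing in $n$. Concavity of $n\mapsto1-(1-p)^n$ gives $C_{n',n'}\le(n'/n)^2C_{n,n}$ for $n'\ge n$. Since $n_{j+1}/n_j\to1$, the convergence extends to all $n$. ∎

**Remark (higher order).** The results extend to sources of order $r$ whose chains of $r$-blocks are sources in our sense, with $G$, $D_{n,m}$ and $\Phi$ defined through those chains. Words of length at least $r$ correspond to words of the block chains, which have lengths $n-r+1$ and $m-r+1$. By the concavity just used, this shift changes $C_{n,m}$ by $O(M/n)$. The finitely many shorter words contribute the same constant to $Z$, $J$ and $C$, up to exponentially small errors in $L^2$.

## References

1. M. Abadi, Sharp error terms and necessary conditions for exponential hitting times in mixing processes, *Ann. Probab.* 32 (2004).
2. S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008); arXiv:math/0611213.
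3. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
4. J. Gaither and M. D. Ward, Variance of the internal profile in suffix trees, arXiv:1605.03390.
5. L. J. Guibas and A. M. Odlyzko, String overlaps, pattern matching, and nontransitive games, *J. Combin. Theory Ser. A* 30 (1981).
6. P. Jacquet, Common words between two random strings, *Proc. IEEE ISIT*, 2007.
7. P. Jacquet, D. Milioris and W. Szpankowski, Joint string complexity for Markov sources: Small data matters, arXiv:1805.09025. Statements and numbering are quoted from this version.
8. P. Jacquet and W. Szpankowski, Joint string complexity for Markov sources, *DMTCS Proc.* AQ (2012), 303–322.
9. P. Jacquet and W. Szpankowski, *Analytic Pattern Matching: From DNA to Twitter*, Cambridge University Press, 2015.
10. P. Jacquet and W. Szpankowski, Average size of a suffix tree for Markov sources, arXiv:1605.02123.
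11. S. Janson, Central limit theorems for additive functionals and fringe trees in tries, arXiv:2003.02725.
12. P. Nicodème, q-gram analysis and urn models, *DMTCS Proc.* AC (2003), 243–258.
13. J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, *Random Structures Algorithms* 9 (1996).
14. S. Rahmann and E. Rivals, Exact and efficient computation of the expected number of missing and common words in random texts, *Proc. CPM*, 2000.
15. J. M. Steele, An Efron–Stein inequality for nonsymmetric statistics, *Ann. Statist.* 14 (1986).
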